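\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{assump}[theor]{Assumption}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.\,}}

\title{Denoising Distances without Lipschitz or Lower Mass Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

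\begin{abstract}
Huang, Jiradilok, and Mossel extract localized clusters from noisy pairwise data on a metric measure space. They assume that all balls have large mass and that the link is monotone and bi-Lipschitz near zero. We remove both assumptions. If the link falls by about $\omega(r)$ over distance $r$, then a vertex whose own $r$-ball has mass $\phi$ receives a cluster of radius $O(r)$ once $\s n\phi\,\omega(r)^2\gtrsim\log n$. We require only that $\omega$ doubles when $r$ grows by a fixed factor. The threshold is sharp, and for monotone links the growth condition is necessary as well as sufficient. This answers their question on H\"older links. We also prove a pointwise denoising bound for an arbitrary bounded mean matrix, with no metric, link or mass hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Hidden points and noisy pairwise data.}
Let $X_1,\dots,X_n$ be hidden independent samples from a metric probability space $(M,\rmd,\mu)$. For each pair we see a number $Z_{uv}$ with conditional mean $\s\,\rmp(\rmd(X_u,X_v))$. Here $\rmp$ is the \emph{link} and $\s\in(0,1]$ is the sparsity. Soft random geometric graphs, noisy distance measurements and symmetric block models all have this form. There are two tasks: to find for each vertex $v$ a large set of vertices lying near $X_v$, and to estimate the distances.

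Huang, Jiradilok, and Mossel \cite{HJM26b} treat both tasks in general metric spaces, under two assumptions.

\step{Lower mass} Every ball of radius $r$ has mass at least $\phi(r)$.

\step{Bi-Lipschitz link} The link is bounded, monotone, and bi-Lipschitz on a neighborhood of zero.

\medskip
Their main theorem applies when $\s n\phi(r)r^2\ge C\log n$. It gives each $v$ a set of at least $\phi(r)n/13$ vertices within distance $Cr$ of $X_v$. The number of distinct sets is at most
\[
\mathcal N=\exp\Bigl(\frac{C}{\s r^2}\log^2\frac{3}{r\phi(r)}\Bigr),
\]
and the running time is $O(\mathcal N n\log n)$. They prove a matching lower bound on the sample size, and ask what happens for H\"older links. We study the following broader question.

\emph{Which of these assumptions are needed, and what is the threshold without them?}

\subsection*{Examples}
The following models are not covered by \cite{HJM26b}.

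\step{Smooth, sharp and flat peaks}
The Gaussian link $e^{-t^2}$ has zero slope at the origin, and $e^{-\sqrt t}$ has infinite slope. The link $1-e^{-1/t}$ is flatter than any power, and $(\sin t)/t$ is not monotone.

\step{Uneven sampling}
A density with a decaying tail, or a distribution contaminated by scattered outliers, has balls of negligible mass. A uniform bound $\phi$ then says nothing, even about points in well-sampled regions.

\step{Position-dependent kernels}
With degree corrections or a varying bandwidth, the mean is $\s f(X_u,X_v)$ for a kernel $f$ that is not a function of distance.

\subsection*{Results}
\step{Cluster extraction}
We say that a nondecreasing function $\omega$ is a \emph{profile} of $\rmp$ if $\rmp(0)-\rmp(t)$ is comparable to $\omega(t)$. We use one growth condition: for some constant $K$,
\begin{equation}\label{eq:growth}
\omega(Kt)\ge2\omega(t)\qquad\text{for all small }t.
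\end{equation}
It holds for every power $t^\alpha$ with $\alpha>0$, and for every profile that is convex near $\omega(0)=0$. In particular it holds for the four links above. It does not require the link to be continuous or monotone.

\begin{theor}[Informal statement of Theorem~\ref{thm:main}]\label{thm:informal-main}
Let $\rmp$ have a profile satisfying \eqref{eq:growth}, let $r$ be small, and suppose
\[
\s n\phi\,\omega(r)^2\ge C\log n.
\]
There is an algorithm that, with high probability, gives every vertex $v$ with $\mu(B(X_v,r))\ge\phi$ a set $U_v$ such that
\[
v\in U_v,\qquad X_{U_v}\subseteq B(X_v,Cr),\qquad |U_v|\ge\phi n/4.
\]
Nothing is assumed about other balls. There are $O(1/\phi)$ distinct sets, and the running time is
\begin{equation}\label{eq:time}
\exp\Bigl(\frac{C}{\s\,\omega(r)^2}\log\frac e\phi\,\log\frac{2e}{\phi\,\omega(r)}\Bigr)+\frac{Cn\log n}{\s\phi\,\omega(r)^2}.
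\end{equation}
\end{theor}

The case $\omega(r)\asymp r$ contains the main theorem of \cite{HJM26b}; see Remark~\ref{rem:contains}. In that case the number of sets drops from $\mathcal N$ to $O(1/\phi)$, the exponential cost is added to the near-linear cost instead of multiplying it, and finite variance replaces subgaussian noise.

For $\rmp(0)-\rmp(t)\asymp t^\alpha$ the threshold is
\[
\s n\phi(r)\,r^{2\alpha}\asymp\log n,
\]
with the lower bound given by Theorem~\ref{thm:lower} below. This answers the third open question of \cite{HJM26b}, for all $\alpha>0$. That question proposes a two-sided H\"older bound on $|\rmp(t)-\rmp(t')|$, and we need it only for $t'=0$. (For $\alpha<1$, no monotone function satisfies it for all pairs, as one sees by summing over a fine partition.)

\step{Denoising with no structural hypothesis}
Let $\E Z=\s P$ for an arbitrary symmetric matrix $P$ with entries in $[-1,1]$. Put
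\begin{equation}\label{eq:resolution}
\begin{gathered}
\rho(u,u'):=\max_{w\ne u,u'}|P_{uw}-P_{u'w}|,\qquad N_u(\eps):=|\{u'\ne u:\rho(u,u')\le\eps\}|,\\
\eps_u:=\min\{\eps>0:\ \s\eps^2N_u(\eps)\ge\log n\}.
\end{gathered}
\end{equation}
An oracle who knew the rows nearest to row $u$ could average them and reach accuracy of order $\eps_u$.

\begin{theor}[Informal statement of Theorem~\ref{thm:pointwise}]
There is an estimator, using only $Z$ and $\s$, such that for every $P$, with high probability,
\[
|\widehat P_{uv}-P_{uv}|\le C\max\{\eps_u,\eps_v\}\qquad\text{for all }u\ne v.
\]
The constant $C$ is universal.
\end{theor}

Thus an entry is accurate as soon as its two endpoints have many near copies, however irregular the remaining rows are. For latent points this gives the following, proved in Appendix~\ref{app:distances}.

\begin{cor}[Local distance recovery, and clusters for general kernels]\label{cor:distances}
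Let $P_{uv}=f(X_u,X_v)$, where $|f(x,z)-f(y,z)|\le L_f\,\rmd(x,y)$ for all $x,y,z$. Define
\[
r(x):=\inf\{r>0:\ \s n\,\mu(B(x,r))\,r^2\ge\log n\}.
\]
The following hold with probability $1-o(1)$, with constants depending only on the Lipschitz parameters.
\begin{enumerate}
\item For all $u\ne v$, $|\widehat P_{uv}-f(X_u,X_v)|\le C\max\{r(X_u),r(X_v)\}$. If $f=\rmp\circ\rmd$ with $\rmp$ known and bi-Lipschitz, then $\rmd(X_u,X_v)$ is recovered with an error of the same order.
\item Suppose also that $\sup_z|f(x,z)-f(y,z)|\ge\ell_f\min\{\rmd(x,y),1\}$ for all $x,y$, and that $r(x)\le r\le c$ for all $x$. Then one can compute sets $U_v$ that contain every vertex in $B(X_v,r)$ and no vertex outside $B(X_v,Cr)$.
\end{enumerate}
\end{cor}

\begin{rem}
Distances can be easier to find than clusters. Take the Gaussian link and $\phi(r)=r^d$. The best cluster radius over all such spaces has order $(\log n/(\s n))^{1/(d+4)}$. Yet inverting $\rmp$ in part (1) recovers distances in any compact subset of $(0,\infty)$ with error of order $(\log n/(\s n))^{1/(d+2)}$.
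\end{rem}

\subsection*{Information-theoretic bounds.}
The lower bounds use Bernoulli observations $Z_{uv}\sim\mathrm{Ber}(\s P_{uv})$, and they allow the algorithm to know the space and the link. They concern a very weak goal. We say that an output has \emph{radius $R$} if it gives every $v$ a set $U_v\ni v$ with $|U_v|\ge2$ and $X_{U_v}\subseteq B(X_v,R)$.

\begin{theor}[Sharpness]\label{thm:lower}
Let $c=1/400$ and let $n$ be large.
\begin{enumerate}
\item Let $\rmp$ take values in $[\frac14,\frac34]$, let $\phi\in(0,\frac12]$, and suppose $\s n\phi\,(\rmp(0)-\rmp(r))^2\le c\log n$. There is a finite space, all of whose balls have mass at least $\phi$, on which every algorithm achieves radius $r$ with probability at most $1/4$.
\item Let $k\ge2$ and $\delta:=\sqrt{k\log n/(\s n)}\le c$. There is a $k$-block model in which, for every estimator, with probability at least $1/2$ we have both $\max_u\eps_u\le2\delta$ and $\max_{u\ne v}|\widehat P_{uv}-P_{uv}|\ge c\delta$.
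\end{enumerate}
\end{theor}

The growth condition also cannot be weakened.

\begin{theor}[Characterization of the links]\label{thm:iff}
Let $\rmp:[0,\infty)\to[\frac14,\frac34]$ be non-increasing and let $\omega=\rmp(0)-\rmp$. Then \eqref{eq:growth} holds for some $K$ if and only if there is $C\ge1$ with the following property. For every $r\le1/C$, all large $n$, and every space whose $r$-balls have mass at least $\phi$, radius $Cr$ is achievable with probability at least $1/2$ whenever $\s n\phi\,\omega(r)^2\ge C\log n$.
\end{theor}

One might hope for a law covering all monotone links, in which $\omega(r)$ is replaced by a gap such as $\rmp(2r)-\rmp(R)$ and the radius is $O(R)$. This is false.

\begin{prop}[A gap alone does not suffice]\label{prop:step}
Let $\rmp=\frac34$ on $[0,1]$ and $\rmp=\frac14$ on $(1,\infty)$. Let $r\in(0,\frac12]$, $R\ge3$, and let $k\ge6\sqrt{\s n}$ be an integer. There is a space whose $r$-balls have mass at least $1/(2k)$ on which every algorithm fails to achieve radius $R$ with probability at least $1/8$.
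\end{prop}

Here $\rmp(2r)-\rmp(2)=\frac12$ and $R$ is arbitrarily large, while $\s n\phi$ may be of order $\sqrt{\s n}$. The three proofs are in Appendix~\ref{app:lower}.

\subsection*{Related work}
The closest work is \cite{HJM26b}. It builds on results for manifolds and similar spaces by the same authors \cite{HJM24,HJM25} and by Fefferman, Marty, and Ren \cite{FMR25}. On Riemannian manifolds, \cite{HJM26a} uses the geometry to obtain distance error $(\s n)^{-2/(d+5)}$, up to logarithms, from coarse clusters. This is smaller than the scale in Corollary~\ref{cor:distances} when $d>1$. Our bounds are optimal as functions of the local mass, not for each individual space.

Averaging similar rows is a standard way to estimate a latent variable matrix \cite{LSSY17,ZLZ17,SPD24}. Zhang, Levina, and Zhu \cite{ZLZ17} bound the root mean square error of every row by $O((\log n/n)^{1/4})$ for piecewise Lipschitz graphons. Zeleneev \cite{Zel26} proves consistency in the maximum norm, and Feng \cite{Fen23} obtains uniform rates in smooth nonlinear factor models. These results assume a regular latent model for all rows, which Theorem~\ref{thm:pointwise} does not.

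\subsection*{Proof ideas}
\subsubsection*{Ingredient 1: dense rectangles and held-out entries}
As in \cite{HJM26b}, we search a small block for sets of nearly maximal average weight, and then refine them twice by thresholding on fresh vertices. A set found by exhaustive search contains some stray points. If the link is flat near zero and steep further out, even a tiny fraction of strays can outweigh the signal.

We therefore hold out a random half of the entries, as in graph splitting for block models \cite{ABH16}, and use that half to test each member of the set. The same held-out entries must serve many adaptively chosen tests. This is harmless because a vertex leaves the process when it first passes, so it has few possible histories. The counting is the description-length argument of adaptive data analysis \cite{DFHPRR15}.

\subsubsection*{Ingredient 2: forecasting the rows}
For the pointwise bound we need a short list of vectors, one of which is close to row $u$. This is a form of list-decodable mean estimation \cite{CSV17}. We reveal the entries one at a time and forecast each before seeing it. Every possible group of similar rows is represented by a gambler, who bets when a forecast for that group looks wrong. The forecasts are chosen so that the bets cancel. No gambler can then become very rich, so the forecasts are accurate on most rows of every true group.

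This combines defensive forecasting \cite{VTS05} with sleeping experts \cite{FSSW97}. Chatterjee and Goswami \cite{CG22} use sleeping experts for locally adaptive regression with known covariates. We select from the list by Yatracos's minimum distance method \cite{Yat85}, and choose the scale by Lepski's method \cite{Lep91}.

\subsection*{Open questions}
\begin{enumerate}
\item What is the threshold for a profile such as $1/\log(1/t)$, which violates \eqref{eq:growth}? We show that the law of Theorem~\ref{thm:informal-main} fails there, but we do not determine its replacement.
\item The estimator of Theorem~\ref{thm:pointwise} takes exponential time. What pointwise bound holds in polynomial time for arbitrary matrices?
\end{enumerate}

\section{Observation model and link profiles}

Balls are open, logarithms are natural unless marked otherwise, and $n$ is assumed large. Metrics, links and kernels are assumed measurable.

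\begin{defi}[Observation model]\label{def:model}
Let $|\bfV|=n$, let $\s\in(0,1]$, and let $P$ be symmetric with entries in $[-1,1]$. The observations $Z_{uv}=Z_{vu}$, $u\ne v$, are independent over unordered pairs and satisfy
\[
\E Z_{uv}=\s P_{uv},\qquad \E Z_{uv}^2\le\s.
\]
In the \emph{latent model}, the points $X_v$ are i.i.d.\ with law $\mu$, and $P_{uv}=f(X_u,X_v)$ for a symmetric kernel $f:M^2\to[-1,1]$. The requirements above then hold conditionally on the points, and the law of $Z_{uv}$ depends only on $(X_u,X_v)$. The \emph{link model} is the case $f=\rmp\circ\rmd$.
\end{defi}

\begin{assump}[Profile]\label{ass:profile}
There are a nondecreasing $\omega:[0,\infty)\to[0,2]$ and constants $L\ge1$, $K\ge2$, $t_0>0$ such that
\[
\omega(t)\le\rmp(0)-\rmp(t)\le L\omega(t)\quad(t\ge0),\qquad
\omega(Kt)\ge2\omega(t)\quad(0\le t\le t_0).
\]
\end{assump}

\begin{rem}\label{rem:contains}
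In \cite{HJM26b}, $Z_{uv}$ is a $\mathrm{Ber}(\s)$ variable times an independent subgaussian variable with bounded mean. After division by a constant depending on their model parameters, this satisfies Definition~\ref{def:model}. Their link is non-increasing and bi-Lipschitz on $[0,r_\rmp]$ with constants $\ell_\rmp\le L_\rmp$. It satisfies Assumption~\ref{ass:profile} with
\[
\omega(t)=\ell_\rmp\min\{t,r_\rmp\},\qquad L=\max\{L_\rmp,2/r_\rmp\}/\ell_\rmp,\qquad K=2,\qquad t_0=r_\rmp/2.
\]
\end{rem}

\section{Clipped averages and concentration}

For a scale $\eps\in(0,1]$ define the clipped observations
\[
Y_{uv}:=\s^{-1}Z_{uv}\one\{|Z_{uv}|\le1/\eps\}.
\]
For disjoint sets $A,H$, let $Y(A,H)$ and $P(A,H)$ be the averages of $Y$ and $P$ over $A\times H$. We omit braces around singletons.

\begin{lemma}[Concentration]\label{lem:conc}
We have $|Y_{uv}|\le1/(\s\eps)$, $\E Y_{uv}^2\le1/\s$ and $|\E Y_{uv}-P_{uv}|\le\eps$. For any fixed set $E$ of $N$ distinct pairs and fixed signs $\sigma_e$,
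\[
\Prob\Bigl(\Bigl|\frac1N\sum_{e\in E}\sigma_e(Y_e-P_e)\Bigr|>3\eps\Bigr)\le2e^{-\s\eps^2N}.
\]
\end{lemma}

\begin{proof}
The first two bounds are immediate, and the bias is at most $\s^{-1}\eps\,\E Z_{uv}^2\le\eps$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E e^{\pm\s\eps(Y_e-P_e)}\le\exp\bigl(\s\eps\,|\E Y_e-P_e|+\s^2\eps^2\,\E Y_e^2\bigr)\le e^{2\s\eps^2}.
\]
Multiply over $e\in E$ and apply Markov's inequality.
\end{proof}

We also use two standard Chernoff bounds for a sum $S$ of independent indicators:
\begin{equation}\label{eq:chernoff}
\Prob(S\le\nu/2)\le e^{-\nu/8}\quad\text{if }\E S\ge\nu,\qquad
\Prob(S\ge x)\le(e\,\E S/x)^x\quad\text{for }x>0.
\end{equation}

\section{Dense rectangles and their cleaning}\label{sec:seeds}

In this section and the next we work in the link model under Assumption~\ref{ass:profile}. Put $\Gamma:=6K^{\lceil\log_2(1000L)\rceil}$, and fix $r$ and $\phi\in(0,1]$ with
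\begin{equation}\label{eq:hyp}
0<r\le\Gamma^{-3}t_0,\qquad \s n\phi\,\omega(r)^2\ge C\log n.
\end{equation}
Call $x\in M$ \emph{heavy} if $\mu(B(x,r))\ge\phi$. We assume that some point is heavy.

\subsection*{Scales and block sizes}
Set
\[
\eps:=\omega(r)/2,\qquad r_l:=\Gamma^lr,\qquad a_l:=L\omega(6r_l).
\]
Iterating the growth condition gives
\begin{equation}\label{eq:levels}
\omega(r_{l+1})\ge1000a_l,\qquad a_l\ge a_0\ge2\eps\qquad(l=0,1,2).
\end{equation}
Let $\Lambda$ be a large universal constant, and let $C$ be large in terms of $\Lambda$. Define
\[
m_1:=\Bigl\lceil\frac{\Lambda}{\s\eps^2}\log\frac e{\eps\phi}+\log\log n\Bigr\rceil,\qquad
m_2:=\Bigl\lceil\frac{\Lambda\log n}{\s\eps^2}\Bigr\rceil,\qquad T:=\lceil80/\phi\rceil.
\]
Split $\bfV$ into halves $W,W'$ whose sizes differ by at most one. Inside $W$ fix disjoint blocks with
\[
|V_0|=|V_1|=\lceil4m_1/\phi\rceil\le5m_1/\phi,\qquad |V_2|=\lceil8m_2/\phi\rceil\le9m_2/\phi.
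\]
These fit. Indeed, \eqref{eq:hyp} gives $\eps\phi\ge e/n$, so $m_1\le2m_2$, and it gives $29m_2/\phi\le n/3$.

Write $D(A,H):=\rmp(0)-P(A,H)$. This is an average of nonnegative terms, and the term of a pair at distance $t$ lies between $\omega(t)$ and $\min\{L\omega(t),2\}$.

\begin{defi}[Probe]
A set $S\subseteq\bfV$ is a \emph{$(\theta,R)$-probe} if at most $\eps|S|$ of its vertices have latent points outside $B(\theta,R)$.
\end{defi}

\subsection*{The procedure}
Toss independent fair coins $\xi_{ij}\in\{0,1\}$ for $(i,j)\in V_0\times V_1$, and put $Y'_{ij}:=2\xi_{ij}Y_{ij}$. These are the clipped values of the observations $\xi_{ij}Z_{ij}$, which satisfy Definition~\ref{def:model} with sparsity $\s/2$. Entries with $\xi_{ij}=0$ are \emph{held out}.

A \emph{rectangle} is a pair $(A,H)$ of $m_1$-subsets of $V_0$ and $V_1$. Let $\widehat\rmp$ be the maximum of $Y'(A,H)$ over rectangles. A \emph{seed} is a rectangle with $Y'(A,H)\ge\widehat\rmp-4a_0$. For $j\in V_1$ put $A_j:=\{i\in A:\xi_{ij}=0\}$.

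Initially every vertex of $V_1$ is active. In round $t=1,\dots,T$, take the first seed $(A,H)$, in a fixed order, for which all of $H$ is active. Stop if there is none. Otherwise test each $j\in H$, and \emph{accept} it if
\[
|A_j|\ge m_1/4\qquad\text{and}\qquad\widehat\rmp-Y(A_j,j)\le300a_0.
\]
Let $S_t$ be the set of vertices accepted in this round, and make them inactive.

Call $j$ \emph{faulty} if, in some round in which it is tested, $|A_j|\ge m_1/4$ and $|Y(A_j,j)-P(A_j,j)|>3\eps$. Finally, fix a maximal family of heavy points $x_1,\dots,x_N$ whose $r$-balls are disjoint. Then $1\le N\le1/\phi$, and every heavy point is within $2r$ of some $x_a$.

\begin{lemma}[First-block event]\label{lem:event}
With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item Each ball $B(x_a,r)$ contains at least $2m_1$ vertices of $V_0$ and at least $2m_1$ vertices of $V_1$.
\item Every rectangle satisfies $|Y'(A,H)-P(A,H)|\le3\eps$ and $\sum_{j\in H}|A_j|\ge0.45m_1^2$.
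\item Fewer than $\eps m_1/16$ vertices are faulty.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, (1) fails with probability at most $2\phi^{-1}e^{-m_1/2}=o(1)$.

There are at most $(5e/\phi)^{2m_1}$ rectangles. By Lemma~\ref{lem:conc} and Hoeffding's inequality, each violates (2) with probability at most $2e^{-\s\eps^2m_1^2/2}+e^{-m_1^2/200}$. Since $m_1\ge\s\eps^2m_1\ge\Lambda\log(e/\phi)$, the total is at most $e^{-m_1}=o(1)$.

\step{Counting histories}
For (3), condition on the latent points, the coins, and $Y'$. This fixes the seeds. The held-out entries remain independent, with their original laws. Let $b:=\lceil\eps m_1/16\rceil$, fix $F\subseteq V_1$ of size $b$, and condition also on the held-out entries of all columns outside $F$.

For each map $\tau:F\to\{1,\dots,T,\infty\}$, consider the modified process in which $j\in F$ is accepted exactly when it is tested in round $\tau(j)$. Under our conditioning this process is deterministic. The real process coincides with one of these $(T+1)^b$ processes.

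Fix $\tau$. Each $j\in F$ undergoes at most $T$ fixed tests. By Lemma~\ref{lem:conc}, it is faulty with probability at most $Tq$, where
\[
q:=2e^{-\s\eps^2m_1/4}\le2(\eps\phi/e)^{\Lambda/4}.
\]
These events are independent over $j\in F$. Summing over $\tau$ and $F$, the probability of having $b$ faulty vertices is at most
\[
\binom{|V_1|}{b}\bigl((T+1)Tq\bigr)^b\le\Bigl(\frac{80e}{\eps\phi}\cdot\frac{82^2}{\phi^2}\,q\Bigr)^b\le e^{-b}
\]
for large $\Lambda$. Since $m_1\ge\eps^{-2}$, we have $b\ge\sqrt{m_1}/16\to\infty$.
\end{proof}

\begin{prop}[Cleaned seeds cover the heavy points]\label{prop:seeds}
On the event of Lemma~\ref{lem:event}, $|\widehat\rmp-\rmp(0)|\le3a_0$, and there are points $\theta_t\in M$, one for each round performed, such that:
\begin{enumerate}
\item $S_t$ is a $(\theta_t,2r_1)$-probe with $|S_t|\ge m_1/16$;
\item every heavy $x$ satisfies $B(x,r)\subseteq B(\theta_t,4r_1)$ for some $t$.
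\end{enumerate}
\end{prop}

\begin{proof}
\step{Seeds}
A rectangle inside one ball $B(x_a,r)$ has $D(A,H)\le a_0$. Such a rectangle exists, so
\[
\rmp(0)-a_0-3\eps\le\widehat\rmp\le\rmp(0)+3\eps.
\]
By \eqref{eq:levels}, this gives $|\widehat\rmp-\rmp(0)|\le3a_0$ and shows that every such rectangle is a seed. Conversely, every seed has
\[
D(A,H)\le3a_0+4a_0+3\eps\le9a_0.
\]
For the seed $(A,H)$ of round $t$, choose $j_0\in H$ with $D(A,j_0)\le9a_0$, and put $\theta_t:=X_{j_0}$.

\step{Many vertices are accepted}
Since $\sum_{j\in H}|A_j|\ge0.45m_1^2$, at least $m_1/4$ vertices $j\in H$ have $|A_j|\ge m_1/4$. By Markov's inequality, at most $m_1/8$ have $D(A,j)>72a_0$. Hence at least $m_1/8$ satisfy $|A_j|\ge m_1/4$ and $D(A_j,j)\le4D(A,j)\le288a_0$. Each of them is accepted unless it is faulty, because $288a_0+3a_0+3\eps\le300a_0$. So $|S_t|\ge m_1/16$.

\step{Accepted vertices are close}
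Let $j\in S_t$ be non-faulty. Then $D(A_j,j)\le305a_0$. Since $\omega(r_1)\ge1000a_0$, at most $0.305|A_j|$ vertices of $A_j$ are at distance at least $r_1$ from $X_j$. Likewise, at most $0.009m_1\le0.036|A_j|$ vertices of $A$ are at distance at least $r_1$ from $\theta_t$. Some vertex of $A_j$ is therefore within $r_1$ of both points, and
\begin{equation}\label{eq:close}
\rmd(X_j,\theta_t)<2r_1.
\end{equation}
There are fewer than $\eps m_1/16\le\eps|S_t|$ faulty vertices, which proves (1).

\step{Covering}
Each round deactivates at least $m_1/16$ vertices, and $Tm_1/16\ge|V_1|$. So at the end no seed has all of $H$ active. In particular, each ball $B(x_a,r)$ has fewer than $m_1$ active vertices left. More than $m_1$ of its vertices were accepted, and one of these is non-faulty. By \eqref{eq:close}, $\rmd(x_a,\theta_t)<r+2r_1$ for some $t$. If $\rmd(x,x_a)<2r$, then $B(x,r)\subseteq B(\theta_t,4r+2r_1)$, and (2) follows.
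\end{proof}

\section{Threshold refinement and the extraction theorem}

For $l\in\{1,2\}$, we say that $j\notin S$ \emph{passes $S$ at level $l$} if $\widehat\rmp-Y(S,j)\le10a_l$.

\begin{lemma}[Probes separate]\label{lem:separate}
Let $S$ be a $(\theta,2r_l)$-probe. Suppose $|\widehat\rmp-\rmp(0)|\le3a_0$ and $|Y(S,j)-P(S,j)|\le3\eps$. Then $j$ passes $S$ at level $l$ if $\rmd(X_j,\theta)<4r_l$, and it fails if $\rmd(X_j,\theta)\ge2r_{l+1}$.
\end{lemma}

\begin{proof}
The statistic $\widehat\rmp-Y(S,j)$ is within $3a_0+3\eps\le5a_l$ of $D(S,j)$. In the first case, all but an $\eps$ fraction of $S$ lies within $6r_l$ of $X_j$, so $D(S,j)\le a_l+2\eps\le2a_l$. In the second case, all but an $\eps$ fraction lies at distance at least $r_{l+1}$, so $D(S,j)\ge\omega(r_{l+1})-2\eps\ge999a_l$.
\end{proof}

\begin{theor}[Cluster extraction]\label{thm:main}
There is a universal constant $C$ with the following property. Consider the link model under Assumption~\ref{ass:profile}. Suppose that \eqref{eq:hyp} holds and that some point is heavy. An algorithm given $Z,\s,r,\phi,\omega,K,L$ runs in time \eqref{eq:time} and, with probability $1-o(1)$, returns:
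\begin{itemize}
\item a number $\widehat\rmp$ with $|\widehat\rmp-\rmp(0)|\le3L\omega(6r)$;
\item at most $162/\phi$ subsets of $\bfV$, and an assignment of one of them, $U_v$, to every $v$ with $X_v$ heavy, such that
\[
v\in U_v,\qquad X_{U_v}\subseteq B(X_v,4\Gamma^3r),\qquad|U_v|\ge\phi n/4.
\]
\end{itemize}
The term $o(1)$ depends only on $n$.
\end{theor}

\begin{proof}
Run the procedure of Section~\ref{sec:seeds}. Condition on the latent points of $V_0\cup V_1$, the observations between these blocks, and the coins. Assume the conclusions of Proposition~\ref{prop:seeds}. Note that $T\le81/\phi\le n$.

\step{Enlarging the probes}
For each $t$, let $S'_t$ consist of the first $m_2$ vertices of $V_2$ that pass $S_t$ at level $1$. Discard $t$ if fewer than $m_2$ pass. The vertices of $V_2$ behave independently. For each of them, conditionally on its position, the deviation bound of Lemma~\ref{lem:separate} fails with probability at most
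\[
q':=2e^{-\s\eps^2m_1/16}\le\frac{\eps\phi}{9e^2}.
\]
By \eqref{eq:chernoff}, the probability that at least $\eps m_2$ vertices outside $B(\theta_t,2r_2)$ pass is at most
\[
\Bigl(\frac{9eq'}{\eps\phi}\Bigr)^{\eps m_2}\le e^{-\eps m_2}\le n^{-\Lambda}.
\]
If $\mu(B(\theta_t,4r_1))\ge\phi$, then each vertex of $V_2$ passes with probability at least $\phi/2$. Such a $t$ is discarded with probability at most $e^{-m_2/2}\le n^{-\Lambda/2}$.

Thus, with probability $1-o(1)$, every retained $S'_t$ is a $(\theta_t,2r_2)$-probe of size $m_2$, and every $t$ used in Proposition~\ref{prop:seeds}(2) is retained.

\step{Exact clusters}
Let $U^t$ be the set of vertices of $W'$ that pass $S'_t$ at level $2$. The observations between $V_2$ and $W'$ have not yet been used. By Lemma~\ref{lem:conc}, all deviations are at most $3\eps$, except with probability $2n^{2-\Lambda}$. Lemma~\ref{lem:separate} then gives
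\[
\{w\in W':X_w\in B(\theta_t,4r_1)\}\subseteq U^t\subseteq\{w\in W':X_w\in B(\theta_t,2r_3)\}.
\]
Assign to $v\in W'$ the largest $U^t$ that contains it, if there is one. This set lies in $B(X_v,4r_3)$.

If $X_v$ is heavy, some $U^t$ contains all vertices of $W'$ in $B(X_v,r)$. By \eqref{eq:chernoff} and \eqref{eq:hyp}, with probability at least $1-n^{-2}$ their number is at least $1+\phi(n-3)/4\ge\phi n/4$. Take a union bound over $v$, and repeat the whole construction with $W$ and $W'$ exchanged. At most $2T\le162/\phi$ sets are produced.

\step{Running time}
We count arithmetic operations, with unit-cost access to $Z$. The search and cleaning cost $\exp(O(m_1\log(e/\phi)))$. Put
\[
\Xi:=\frac1{\s\eps^2}\log\frac e\phi\,\log\frac e{\eps\phi}\ \ge\ \log^2\frac e\phi.
\]
By the definition of $m_1$ and the inequality $xy\le x^2+y^2$, the exponent is at most $O(\Xi)+(\log\log n)^2$. Since $e^{x+y}\le e^{2x}+e^{2y}$, this cost is $e^{O(\Xi)}+n^{o(1)}$. The two refinements cost $O(Tnm_2)$. Together these give \eqref{eq:time}.
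\end{proof}

\section{Forecasting the rows}\label{sec:forecast}

We now take an arbitrary matrix $P$ as in Definition~\ref{def:model}, and use the notation \eqref{eq:resolution}. Fix distinct vertices $u,v$ and a scale $\eps\in(0,1]$. Let $Y$ be clipped at this scale, and set
\[
m:=\Bigl\lceil\frac{12\log n}{\s\eps^2}\Bigr\rceil.
\]
Let $I_0,I_1,J$ partition $\bfV\setminus\{u,v\}$, each with at least $m$ elements. For $y\in\mathbb R^J$, let $\|y\|$ be the average of the $m$ largest values $|y_j|$. Equivalently, $\|y\|=\max_{w\in\mathcal W}\langle y,w\rangle$, where $\mathcal W$ consists of the vectors with exactly $m$ nonzero entries, each equal to $\pm1/m$. Write $P_u:=(P_{uj})_{j\in J}$ and $P_A:=(P(A,j))_{j\in J}$, and similarly for $Y$.

\subsection*{Gamblers and forecasts}
A \emph{gambler} is a pair $a=(A_0,A_1)$ of $m$-subsets of $I_0$ and $I_1$. Its \emph{advice} $h_a(j)$ is the projection of $Y(A_0,j)$ onto $[-1,1]$. Each gambler starts with capital $\mathcal K_a=1$. Define
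\[
\gamma:=\s\eps/4,\qquad\psi(t):=\operatorname{sign}(t)\min\{1,(|t|/\eps-8)_+\}.
\]
Process the entries $(i,j)\in I_1\times J$ in a fixed order. Against a forecast $x$, gambler $a$ stakes
\[
\beta_a(x):=\gamma\,\one\{i\in A_1\}\,\psi(h_a(j)-x).
\]
The function $x\mapsto\sum_a\mathcal K_a\beta_a(x)$ is continuous, nonnegative at $-1$, and nonpositive at $1$. Let the forecast $g_{ij}$ be its smallest zero in $[-1,1]$. Then reveal $Y_{ij}$ and update
\[
\mathcal K_a\leftarrow\mathcal K_a\bigl(1+\beta_a(g_{ij})(Y_{ij}-g_{ij})\bigr).
\]
We have $|\beta_a(g_{ij})(Y_{ij}-g_{ij})|\le\gamma(1/(\s\eps)+1)\le\frac12$, so capitals stay positive. By the choice of $g_{ij}$, their sum never changes. Hence, at all times,
\begin{equation}\label{eq:capital}
\mathcal K_a\le n^{2m}.
\end{equation}
Write $g_i:=(g_{ij})_{j\in J}$.

\begin{prop}[Some forecast row is accurate]\label{prop:list}
Suppose that the gambler $a=(A_0,A_1)$ satisfies $\rho(u,i)\le\eps$ for all $i\in A_0\cup A_1$. Then, with probability at least $1-3n^{-11}$,
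\[
\|Y_{A_0}-P_u\|\le4\eps\qquad\text{and}\qquad\min_{i\in I_1}\|g_i-P_u\|\le14\eps.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conc}, except with probability $2n^{-11}$ we have $|Y(A_0,j)-P_{uj}|\le4\eps$ for all $j\in J$. Condition on the entries in $I_0\times J$ and assume this. Then $|h_a(j)-P_{uj}|\le4\eps$, and therefore
\[
|h_a(j)-\E Y_{ij}|\le6\eps\qquad(i\in A_1,\ j\in J).
\]

\step{One bet}
Consider an entry $(i,j)$ with $i\in A_1$. The quantities $g:=g_{ij}$, $\beta:=\beta_a(g)$ and $\delta_{ij}:=|h_a(j)-g|$ are determined by the past, and $Y_{ij}$ is independent of the past. A nonzero $\beta$ has the sign of $h_a(j)-g$. Hence, conditionally on the past,
\[
\beta(\E Y_{ij}-g)\ge|\beta|(\delta_{ij}-6\eps),\qquad
2\beta^2\,\E(Y_{ij}-g)^2\le2|\beta|\gamma\cdot\frac4\s=2\eps|\beta|.
\]
Using $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le\frac12$, we obtain
\[
\E\,\frac1{1+\beta(Y_{ij}-g)}\le1-|\beta|(\delta_{ij}-8\eps)\le\exp\bigl(-\gamma(\delta_{ij}-9\eps)_+\bigr).
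\]
The last step holds because $\beta=0$ when $\delta_{ij}\le8\eps$, and $|\beta|=\gamma$ when $\delta_{ij}\ge9\eps$.

\step{All bets}
It follows that $\mathcal K_a^{-1}\exp\bigl(\gamma\sum(\delta_{ij}-9\eps)_+\bigr)$, with the sum over the processed entries of $A_1\times J$, is a supermartingale starting at $1$. With probability at least $1-n^{-m}$, its final value is at most $n^m$. Together with \eqref{eq:capital}, this gives
\[
\gamma\sum_{i\in A_1}\sum_{j\in J}(\delta_{ij}-9\eps)_+\le3m\log n.
\]
So some $i\in A_1$ has $\sum_j(\delta_{ij}-9\eps)_+\le3\log n/\gamma\le m\eps$. For this $i$ we have $\|g_i-h_a\|\le10\eps$, and thus $\|g_i-P_u\|\le14\eps$.
\end{proof}

\section{From forecasts to pointwise estimates}

For fixed $u,v,\eps$, we define an estimate $\widehat P^{\,\eps}_{uv}$ as follows. Place each vertex of $\bfV\setminus\{u,v\}$ in $I_0$, $I_1$ or $J$, independently and uniformly. If some part has fewer than $m$ vertices, return $0$. Otherwise:
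\begin{enumerate}
\item Compute the forecasts $g_i$ of Section~\ref{sec:forecast}. For each ordered pair $i,i'\in I_1$, choose $w_{ii'}\in\mathcal W$ with $\langle g_i-g_{i'},w_{ii'}\rangle=\|g_i-g_{i'}\|$. Let $\mathcal W_0$ be the set of these vectors.
\item Choose $\hat\imath\in I_1$ minimizing $e(i):=\max_{w\in\mathcal W_0}|\langle g_i-Y_u,w\rangle|$.
\item Choose an $m$-set $\widehat A\subseteq I_0$ minimizing $\|Y_A-g_{\hat\imath}\|$.
\item Return $\widehat P^{\,\eps}_{uv}:=Y(\widehat A,v)$.
\end{enumerate}

\begin{lemma}[One scale]\label{lem:scale}
If $20\max\{\eps_u,\eps_v\}\le\eps\le1$, then $|\widehat P^{\,\eps}_{uv}-P_{uv}|\le108\eps$ with probability at least $1-n^{-9}$.
\end{lemma}

\begin{proof}
We have $N_u(\eps),N_v(\eps)\ge400\log n/(\s\eps^2)\ge30m$. By \eqref{eq:chernoff}, except with probability $3n^{-13}$ there are $m$-sets $A_0\subseteq I_0$ and $A_1\subseteq I_1$ within $\rho$-distance $\eps$ of $u$, and an $m$-set $H\subseteq J$ within $\rho$-distance $\eps$ of $v$. Condition on such a partition. Assume the conclusion of Proposition~\ref{prop:list}, and let $i^*$ attain the minimum there.

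\step{Selecting a forecast}
The set $\mathcal W_0$ is independent of $Y_u$. By Lemma~\ref{lem:conc}, except with probability $2n^{-10}$ we have $|\langle Y_u-P_u,w\rangle|\le3\eps$ for all $w\in\mathcal W_0$. Then $e(\hat\imath)\le e(i^*)\le17\eps$. Testing with $w_{\hat\imath i^*}$ gives $\|g_{\hat\imath}-g_{i^*}\|\le34\eps$, and hence $\|g_{\hat\imath}-P_u\|\le48\eps$.

\step{Replacing it by actual rows}
Apply Lemma~\ref{lem:conc} to $m^2$ entries at a time, with a union bound over $A$ and $w\in\mathcal W$. Except with probability $2n^m(2n)^mn^{-12m}\le n^{-12}$, every $m$-set $A\subseteq I_0$ satisfies $\|Y_A-P_A\|\le3\eps$. By minimality, $\|Y_{\widehat A}-g_{\hat\imath}\|\le\|Y_{A_0}-g_{\hat\imath}\|\le52\eps$. Therefore
\[
\|P_{\widehat A}-P_u\|\le(3+52+48)\eps=103\eps.
\]

\step{Passing to column $v$}
The set $\widehat A$ is independent of the observations at $v$. So $|Y(\widehat A,v)-P(\widehat A,v)|\le3\eps$, except with probability $2n^{-12}$. Since every $j\in H$ has $\rho(v,j)\le\eps$,
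\[
|P(\widehat A,v)-P_{uv}|\le|P(\widehat A,H)-P(u,H)|+2\eps\le\|P_{\widehat A}-P_u\|+2\eps\le105\eps.
\]
The failure probabilities sum to at most $n^{-9}$.
\end{proof}

\begin{theor}[Pointwise denoising]\label{thm:pointwise}
There are a universal constant $C$ and an estimator $\widehat P$, computed from $Z$, $\s$ and independent coins, with the following property. For every $P$ and $Z$ as in Definition~\ref{def:model}, with probability at least $1-n^{-6}$,
\[
|\widehat P_{uv}-P_{uv}|\le C\max\{\eps_u,\eps_v\}\qquad\text{for all }u\ne v.
\]
\end{theor}

\begin{proof}
Fix $u\ne v$. For $0\le l\le\log_2n$, let $\mathcal I_l$ be the closed interval with center $\widehat P^{\,2^{-l}}_{uv}$ and radius $108\cdot2^{-l}$. Starting from $[-1,1]$, intersect with $\mathcal I_0,\mathcal I_1,\dots$ for as long as the result is nonempty. Let $\widehat P_{uv}$ be the midpoint of the last nonempty intersection.

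Put $\eta:=20\max\{\eps_u,\eps_v\}$, and note that $\eta\ge n^{-1/2}$. If $\eta>1$, the error is at most $2\le2\eta$. Otherwise let $l^*$ be the largest $l$ with $2^{-l}\ge\eta$. By Lemma~\ref{lem:scale} and a union bound over all pairs and scales, with probability at least $1-n^{-6}$ we have $P_{uv}\in\mathcal I_l$ for all $l\le l^*$. The intersection then continues at least through $l^*$. Both $\widehat P_{uv}$ and $P_{uv}$ lie in $\mathcal I_{l^*}$, so the error is at most $216\cdot2^{-l^*}\le432\eta$.
\end{proof}

\begin{rem}
The maximum cannot be replaced by a minimum. Let column $v$ have independent entries, uniform on $\{\frac14,\frac34\}$, and let all other entries equal $\frac12$. With high probability, every $u\ne v$ has $\eps_u=O(\sqrt{\log n/(\s n)})$. Yet the single Bernoulli observation $Z_{uv}$ carries all the information about $P_{uv}$.
\end{rem}

\appendix

\section{Lower bounds}\label{app:lower}

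For $a,b\in[\frac14,\frac34]$, comparison with the $\chi^2$ divergence gives
\begin{equation}\label{eq:kl}
\mathrm{KL}\bigl(\mathrm{Ber}(\s a)\,\|\,\mathrm{Ber}(\s b)\bigr)\le16\s(a-b)^2.
\end{equation}
For $k\ge2$ and $0\le t<R$, let $M(k,t,R)$ be $\mathbb Z_k\times[n^3]$ with the uniform measure. The first coordinate is the \emph{block}. Distinct points are at distance $t$ within a block and at distance $R$ across blocks. If $t=0$, each block is a single point instead. Every ball of radius greater than $t$ has mass at least $1/k$. The reduction to a block model follows \cite{HJM26b}; we analyze it by Fano's inequality.

\begin{lemma}[Two-level spaces]\label{lem:fano}
Let $\rmp$ take values in $[\frac14,\frac34]$, and put $\Delta:=|\rmp(t)-\rmp(R)|$. If $\s n\Delta^2/k\le(\log n)/200$ and $n$ is large, then on $M(k,t,R)$ every algorithm achieves radius $R$ with probability at most $1/4$.
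\end{lemma}

\begin{proof}
Draw i.i.d.\ points $x=(x_w)_{w\in\bfV}$ and an independent uniform vertex $v$. Let $x^v$ be obtained by adding $1$ to the block of $x_v$. Then $x^v$ is again an i.i.d.\ sample, and we generate $Z$ from it.

An output of radius $R$ gives each $w$ a vertex $\tau(w)\ne w$ in the same block under $x^v$. Consider the pairs $\{w,\tau(w)\}$ that lie in different blocks under $x$. The pair $\{v,\tau(v)\}$ is one of them, and all of them contain $v$. So from $x$ and a successful output we can name two vertices, one of which is $v$. By Fano's inequality for lists of size two,
\[
\Prob(\text{success})\le\frac{I(v;Z\mid x)+\log2}{\log(n/2)}.
\]

Let $Q_x$ be the law of the observations at configuration $x$. Then $I(v;Z\mid x)\le\E\,\mathrm{KL}(Q_{x^v}\|Q_x)$. The entry $P_{vw}$ changes only if $x_w$ lies in the old or the new block of $v$, which has probability $2/k$. The change has size $\Delta$, unless $t>0$ and $x_w$ equals the old or the new position of $v$. By \eqref{eq:kl},
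\[
I(v;Z\mid x)\le16\s n\bigl(2\Delta^2/k+2n^{-3}\bigr)\le0.16\log n+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (1), apply Lemma~\ref{lem:fano} to $M(k,0,r)$ with $k=\lfloor1/\phi\rfloor\ge1/(2\phi)$.

For (2), use $M(k,0,1)$ with $\rmp(1)=\frac14$ and $\rmp(0)=\frac14+2c\delta$. The lemma applies because $4c^2\le1/200$. Since $n/k\ge c^{-2}\log n$, with probability $1-o(1)$ every block contains at least $1+n/(2k)$ vertices. On this event $\eps_u\le2\delta$ for all $u$. On the same event, an estimate with all errors below $c\delta$ reveals the blocks by thresholding, and so achieves radius $1$. That has probability at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If \eqref{eq:growth} holds, apply Theorem~\ref{thm:main} with $L=1$.

Suppose that \eqref{eq:growth} fails for every $K$, and let $C\ge1$. Choose an integer $N$ with $N^2\ge200C$, and put $K:=(2C)^N$. There is $t\in(0,1/K]$ with $\omega(Kt)<2\omega(t)$. The $N$ increments of $\omega$ along $t,2Ct,\dots,(2C)^Nt$ sum to less than $\omega(t)$. Hence some $t'=(2C)^lt$ with $0\le l<N$ satisfies
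\[
\rmp(t')-\rmp(2Ct')\le\omega(t)/N.
\]
Put $r:=2t'\le1/C$, so that $\omega(r)\ge\omega(t)>0$. Take the space $M(2,t',Cr)$, with $\phi=\frac12$ and $\s=2C\log n/(n\omega(r)^2)$. For large $n$ we have $\s\le1$, and $\s n\phi\,\omega(r)^2=C\log n$. However,
\[
\s n\Delta^2/2\le C(\log n)/N^2\le(\log n)/200.
\]
By Lemma~\ref{lem:fano}, radius $Cr$ is achieved with probability at most $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The space has two \emph{sides}, with all distances across sides equal to $R$. Each side has $k$ \emph{hubs} at mutual distance $1$. Each hub has a pendant \emph{leaf} at distance $r/2$, and we use the path metric within a side. Give each leaf mass $1/(2kn)$ and each hub mass $(1-1/n)/(2k)$. Every $r$-ball then has mass at least $1/(2k)$.

With probability at least $1/e$, exactly one vertex $u$ lies at a leaf. Condition on this, and reveal $u$ and the sides of all other vertices. The observations not involving $u$ depend only on these sides, so they say nothing about the hubs.

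Given the position of $u$, the variables $Z_{uw}$ are therefore independent. Their mean is $\s(\frac14+\frac1{2k})$ if $w$ is on the side of $u$, and $\s/4$ otherwise. By \eqref{eq:kl}, the laws for the two possible sides of $u$ have divergence at most $4\s n/k^2\le1/9$. By Pinsker's inequality, any guess of the side of $u$ is wrong with probability at least $3/8$. An output of radius $R$ determines that side, and $3/(8e)>1/8$.
\end{proof}

\section{From the pointwise bound to distances and clusters}\label{app:distances}

\begin{proof}[Proof of Corollary~\ref{cor:distances}]
Apply Theorem~\ref{thm:pointwise} conditionally on the latent points. Note that $\rho(u,u')\le L_f\,\rmd(X_u,X_{u'})$.

\step{Distances}
Write $r_u:=r(X_u)$. If $\max\{r_u,r_v\}>1/20$, the bound on $\widehat P_{uv}$ is trivial. Suppose $r_u\le1/20$. The ball $B(X_u,2r_u)$ has mass at least $\log n/(4\s nr_u^2)$. So the expected number of other vertices in it is at least $\log n/(8\s r_u^2)\ge50\log n$. By \eqref{eq:chernoff}, with probability at least $1-n^{-6}$ it contains at least $\log n/(16\s r_u^2)$ of them, and then $\eps_u\le(4+2L_f)r_u$. A union bound over $u$ gives the first claim of (1), with a constant $C_1$. For the second claim, project $\widehat P_{uv}$ onto the range of $\rmp$ and apply $\rmp^{-1}$.

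\step{Clusters}
Assume the hypotheses of (2), with $c\le1/20$. Every ball of radius $2r$ has mass at least $100\log n/n$. Take a maximal disjoint family of such balls. It has at most $n$ members, and by \eqref{eq:chernoff}, with probability $1-o(1)$ each contains at least three vertices. Every $z\in M$ is then within $6r$ of three vertices. As $f$ is symmetric, it is Lipschitz in both arguments, so
\[
\ell_f\min\{\rmd(X_u,X_v),1\}-12L_fr\le\rho(u,v)\le L_f\,\rmd(X_u,X_v).
\]
By (1), the statistic $\widehat\rho(u,v):=\max_{w\ne u,v}|\widehat P_{uw}-\widehat P_{vw}|$ is within $2C_1r$ of $\rho(u,v)$. Set
\[
U_v:=\{v\}\cup\{u\ne v:\widehat\rho(u,v)\le(L_f+2C_1)r\}.
\]
This set contains every vertex in $B(X_v,r)$. Each of its members satisfies $\ell_f\min\{\rmd(X_u,X_v),1\}\le(13L_f+4C_1)r$, which gives $\rmd(X_u,X_v)<Cr$ when $c$ is small enough.
\end{proof}

\end{document}
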